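\documentclass[11pt, reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\li}{\langle}
\newcommand{\ri}{\rangle}
\newcommand{\vn}{{\bf n}}
\newcommand{\Id}{{\rm Id}}
\newcommand{\Mmin}{M_{\rm min}}

\begin{document}

\title[Ancient isoparametric flows]
{A short proof that mean curvature flows of isoparametric submanifolds are ancient}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Terng proved that the spherical and Euclidean mean curvature flows of an isoparametric submanifold are ancient, and are asymptotic in the past to the flows of the unique minimal parallel submanifold. We deduce their theorem from one differential inequality for the length of the mean curvature vector. We also find the Euclidean asymptotics when the submanifold is not full.
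\end{abstract}

\maketitle

\section{Introduction}

A family of immersions $f(t,\cdot)$ is a {\it mean curvature flow} (MCF) when $\partial f/\partial t$ equals the mean curvature vector of $f(t,\cdot)$. The flow is {\it ancient} when its time interval is unbounded below. Such flows serve as models for singularities, and many examples in arbitrary codimension come from {\it isoparametric} submanifolds. These are the submanifolds with flat normal bundle whose shape operator in the direction of each parallel normal field has constant eigenvalues.

Throughout this paper $M^n$ is a compact connected isoparametric submanifold of the unit sphere $S^{n+k-1}\subset\R^{n+k}$, with $n\geq 1$ and $k\geq 2$. It is called {\it full} if no affine hyperplane contains it. One can flow $M$ in the sphere or in $\R^{n+k}$. Liu and Terng showed in \cite{LT1} that:
\begin{enumerate}
\item Both flows move through submanifolds parallel to $M$, and so reduce to ordinary differential equations.
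\item The two flows differ by a rescaling of space and time.
\item Unless $M$ is minimal, the spherical flow collapses to a focal submanifold in finite time.
\end{enumerate}
In \cite{LT2} they followed these flows by parallel submanifolds backward in time and obtained the following theorem.

\begin{thm}[{\cite[Theorem 1.1]{LT2}}]\label{main}
Denote by $f$ the spherical MCF and by $F$ the Euclidean MCF starting from $M$.
\begin{enumerate}
\item Both flows are defined for every $t\leq 0$.
\item Exactly one isoparametric submanifold $\Mmin\subset S^{n+k-1}$ parallel to $M$ is minimal in the sphere. If $r$ is the spherical distance from $M$ to $\Mmin$, then for some parallel unit normal field $\zeta$ of $M$ in the sphere,
\[ h(x)=(\cos r)\,x+(\sin r)\,\zeta(x) \]
is an embedding of $M$ onto $\Mmin$.
\item Uniformly in $x\in M$,
\begin{equation}\label{limS}
\lim_{t\to-\infty}\|f(t,x)-h(x)\|=0,
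\end{equation}
and, for full $M$,
\begin{equation}\label{limE}
\lim_{t\to-\infty}\|F(t,x)-\sqrt{1-2nt}\;h(x)\|=0.
\end{equation}
\end{enumerate}
\end{thm}

Fullness is a standing assumption of the proof in \cite{LT2}, although the statement there does not mention it. It cannot simply be dropped from \eqref{limE}. We will show that in general \eqref{limE} holds if and only if the affine span of $M$ contains the origin.

The proof in \cite{LT2} has several separate ingredients. Invariant polynomials of the Weyl group are used to continue the solution, and monotonicity of volume keeps it away from the focal set. The existence of a minimal leaf is quoted from \cite{T}. The two limits then come from two estimates for the distance between a pair of solutions. Liu and Radeschi \cite{LR} extended the spherical statements to a large class of isoparametric foliations, using Riccati comparison and a concavity property of the volume of the leaves. Their theorem does not include \eqref{limE}. For the classical root systems, the same differential equation describes frozen Calogero--Moser--Sutherland particles. Voit and Woerner \cite{VW} and Voit \cite{V} studied it by symmetric polynomials, stability of gradient systems and comparison of pairs of solutions. For hypersurfaces, the decay of the mean curvature was read off from explicit formulas in \cite[Section 4]{LT2} and \cite{BK}.

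We follow a single solution and estimate only its speed. The spherical mean curvature vector satisfies
\[ \|H(t)\|\leq \|H(0)\|\,e^{(n+b)t},\qquad t\leq 0, \]
where $b\geq0$, and $b>0$ if $M$ is full. Since the speed is bounded, the flow avoids the focal set and is ancient. Since the speed is integrable, the flow has a limit, and this constructs $\Mmin$. Since the exponent exceeds $n$, the convergence survives the Euclidean rescaling. Invariant polynomials, volume, prior knowledge of a minimal leaf and both distance estimates are thus dispensed with. We quote only the basic structure theory of \cite{T}, which \cite{LT2} also uses. The reduction to an ODE and the rescaling are due to \cite{LT1}, and are proved again below in a few lines. Remark \ref{credit} records the origin of the other ideas.

Section \ref{sec:proof} contains the proof of Theorem \ref{main}. Section \ref{sec:nonfull}, which is not needed for that proof, treats the Euclidean limit for submanifolds that are not full.

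\section{Proof of Theorem \ref{main}}\label{sec:proof}

Fix $x_0\in M$ and let $V=\nu_{x_0}M$ be its normal space in $\R^{n+k}$. We use two facts from \cite{T}; see also \cite[Chapter 6]{PT}.
\begin{enumerate}
\item[(i)] Each $y\in V$ extends to a parallel normal field $\phi_y$ on all of $M$. There are parallel normal fields $\vn_1,\dots,\vn_g$ and an orthogonal splitting $TM=E_1\oplus\dots\oplus E_g$ such that the shape operator $A_\xi$ equals $\li\xi,\vn_i\ri\Id$ on $E_i$ for every normal vector $\xi$.
\end{enumerate}
Put $m_i={\rm rank}\,E_i$ and $a_i=-\vn_i(x_0)$, so that $\sum m_i=n$. We regard $\phi_y$ as a map $M\to\R^{n+k}$. For each $x\in M$, the map $y\mapsto\phi_y(x)$ is a linear isometry from $V$ onto $\nu_xM$, and the Weingarten formula reads
\begin{equation}\label{dphi}
d\phi_y=\li y,a_i\ri\,\Id\quad\text{on }E_i.
\end{equation}
The position vector is a parallel normal field, so $\phi_{x_0}$ is the inclusion and $\li x_0,a_i\ri=1$ for all $i$. The submanifolds parallel to $M$ are therefore the images $M_y=\phi_y(M)$. Set
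\[ C=\{y\in V\mid \li y,a_i\ri>0\text{ for all }i\},\qquad \Sigma=\{y\in C\mid \|y\|=1\}. \]
\begin{enumerate}
\item[(ii)] Every parallel submanifold is $M_y$ for some $y\in\overline C$, and distinct points of $\overline C$ give disjoint submanifolds. If $y\in C$, then $\phi_y$ is an embedding and $M_y$ is isoparametric. If $y\in\partial C$, then $M_y$ is a focal submanifold, of dimension less than $n$.
\end{enumerate}
(When $M$ is not full, apply these facts inside its affine span. The remaining normal directions are constant fields, which only translate the $M_y$.) Fact (ii) serves only to phrase part (2) of the theorem in terms of submanifolds.

\medskip\noindent{\bf The flow equation.}
Let $y\in C$. By \eqref{dphi}, $\phi_y$ is an immersion with the same tangent and normal spaces as $M$, and its shape operator in the direction $\phi_w$ is $-\li w,a_i\ri/\li y,a_i\ri$ on $E_i$. Taking the trace, we find that its Euclidean mean curvature vector is $\phi_{H^E(y)}$, where
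\[ H^E(y)=-\sum_{i=1}^g \frac{m_i\,a_i}{\li y,a_i\ri}. \]
Note that $\li H^E(y),y\ri=-n$. So for $y\in\Sigma$ the spherical mean curvature vector is $\phi_{H^S(y)}$, where $H^S(y)=H^E(y)+ny$ is tangent to $\Sigma$. Equivalently,
\begin{equation}\label{pair}
\sum_{i=1}^g m_i\,\frac{\li w,a_i\ri}{\li y,a_i\ri}=\li ny-H^S(y),w\ri\qquad\text{for all }w\in V.
\end{equation}
Let $y:(\tau,0]\to\Sigma$ be the maximal backward solution of
\[ y'=H^S(y),\qquad y(0)=x_0. \]
Then $f(t,\cdot)=\phi_{y(t)}$ is the spherical MCF of $M$.

\medskip\noindent{\bf The speed estimate.}
Define
\begin{equation}\label{b}
b=\min_{w\in V,\ \|w\|=1}\ \sum_{i=1}^g m_i\,\frac{\li w,a_i\ri^2}{\|a_i\|^2}\ \geq\ 0.
\end{equation}
If $b=0$, then by \eqref{dphi} some unit vector $w$ is normal to $M$ at every point, so $\li w,\cdot\ri$ is constant on $M$. Thus $b>0$ when $M$ is full.

Differentiating the flow equation shows that $v=y'$ satisfies
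\begin{equation}\label{lin}
v'=nv+\sum_{i=1}^g m_i\,\frac{\li v,a_i\ri}{\li y,a_i\ri^2}\,a_i .
\end{equation}
Since $0<\li y,a_i\ri\leq\|a_i\|$, we get
\begin{equation}\label{key}
\frac12\frac{d}{dt}\|v\|^2=n\|v\|^2+\sum_{i=1}^g m_i\,\frac{\li v,a_i\ri^2}{\li y,a_i\ri^2}\ \geq\ (n+b)\|v\|^2 .
\end{equation}
Hence $e^{-(n+b)t}\|v(t)\|$ is nondecreasing. With $H_0=\|H^S(x_0)\|$, this means
\begin{equation}\label{speed}
\|v(t)\|\leq H_0\,e^{(n+b)t}\qquad\text{for }\tau<t\leq0 .
\end{equation}

\medskip\noindent{\bf The spherical flow.}
Taking $w=x_0$ in \eqref{pair} and using \eqref{speed}, we obtain
\[ \sum_{i=1}^g\frac{m_i}{\li y,a_i\ri}=\li ny-v,x_0\ri\leq n+H_0 . \]
All terms on the left are positive. So $y(t)$ stays in the compact subset of $\Sigma$ on which $\li y,a_i\ri\geq 1/(n+H_0)$ for all $i$, and therefore $\tau=-\infty$. By \eqref{speed}, $v$ is integrable on $(-\infty,0]$. Hence $y(t)$ converges as $t\to-\infty$ to a point $z$ of this compact set, and $H^S(z)=\lim v(t)=0$. Thus $h=\phi_z$ embeds $M$ onto a minimal isoparametric submanifold $\Mmin=M_z$ of the sphere. Integrating \eqref{speed} gives
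\begin{equation}\label{rateS}
\|f(t,x)-h(x)\|=\|y(t)-z\|\leq\frac{H_0}{n+b}\,e^{(n+b)t}.
\end{equation}
This proves part (1) for $f$, and \eqref{limS}.

\medskip\noindent{\bf The Euclidean flow.}
For $t\leq0$ let $\rho=\sqrt{1-2nt}$ and $s=-\frac1n\ln\rho\leq 0$. Then $\rho'=-n/\rho$ and $s'=1/\rho^2$, so
\[ \frac{d}{dt}\big(\rho\,y(s)\big)=\frac{H^S(y(s))-ny(s)}{\rho}=H^E\big(\rho\,y(s)\big). \]
Therefore $F(t,\cdot)=\rho\,f(s,\cdot)$ is the Euclidean MCF of $M$, and it is defined for all $t\leq0$. Since $e^{ns}=1/\rho$, inequality \eqref{rateS} becomes
\[ \|F(t,x)-\sqrt{1-2nt}\;h(x)\|\leq\frac{H_0}{n+b}\,(1-2nt)^{-b/(2n)} . \]
For full $M$ we have $b>0$, and \eqref{limE} follows. Parts (1) and (3) are now proved.

\medskip\noindent{\bf The minimal submanifold.}
By (ii), any minimal isoparametric submanifold of the sphere parallel to $M$ is $M_w$ for some $w\in\Sigma$ with $H^S(w)=0$. Applying \eqref{pair} at $z$ and at $w$ and adding, we get
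\begin{equation}\label{uniq}
2n\li z,w\ri=\sum_{i=1}^g m_i\left(\frac{\li w,a_i\ri}{\li z,a_i\ri}+\frac{\li z,a_i\ri}{\li w,a_i\ri}\right)\geq 2n .
\end{equation}
As $z$ and $w$ are unit vectors, $w=z$. This proves uniqueness.

Write $z=(\cos r)x_0+(\sin r)e$, where $0\leq r\leq\pi$ and $e\in V$ is a unit vector orthogonal to $x_0$. Then $h(x)=(\cos r)x+(\sin r)\zeta(x)$ with $\zeta=\phi_e$. To see that $r$ is the distance, take any $p\in\Mmin$ and let $x\in M$ be a nearest point, that is, a maximum point of $\li p,\cdot\ri$ on $M$. The first derivative test gives $p=\phi_w(x)$ for some $w\in V$. The Hessian at $x$ is $A_p$, which is $-\li w,a_i\ri\Id$ on $E_i$, so $w\in\overline C$. Since $M_w$ and $M_z$ both contain $p$, fact (ii) gives $w=z$. Hence $\li p,x\ri=\li z,x_0\ri=\cos r$, and $p$ is at distance $r$ from $M$. This proves part (2), and with it Theorem \ref{main}. \qed

\begin{rem}\label{credit}
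The vector field $H^S$ is the gradient of the strongly convex function $\frac n2\|y\|^2-\sum m_i\ln\li y,a_i\ri$, and \eqref{key} is the classical decay of speed along the descending gradient flow of such a function (cf. \cite{B}). Geometrically, the equality in \eqref{key} is the usual evolution equation for $\|H\|^2$ in the sphere (see \cite{H} for hypersurfaces), with no derivative terms because $H$ is parallel. The constant \eqref{b} comes from the Euclidean distance estimate in \cite{LT2}. Inequality \eqref{uniq} is the stationary case of the comparison of two solutions in \cite{LT1} and \cite{V}. What we add is the observation that the speed estimate, together with \eqref{pair}, gives the whole theorem.
\end{rem}

\section{Submanifolds which are not full}\label{sec:nonfull}

Let $V_0\subset V$ be the span of the $a_i$, let $V_1$ be its orthogonal complement in $V$, and let $c$ be the $V_1$-component of $x_0$. By \eqref{dphi}, $V_1$ consists exactly of the vectors that are normal to $M$ at every point. Thus $\phi_c\equiv c$, the affine span of $M$ is $c+V_1^\perp$, and $c$ is the point of this span nearest to the origin.

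\begin{prop}
Whether or not $M$ is full,
\[ \lim_{t\to-\infty}\big(F(t,x)-\sqrt{1-2nt}\;h(x)\big)=c \]
uniformly in $x$. In particular, \eqref{limE} holds if and only if the affine span of $M$ contains the origin.
\end{prop}

\begin{proof}
Since $H^E$ takes values in $V_0$, the $V_1$-component of $y(t)$ is $e^{nt}c$. Hence $u=v-ne^{nt}c$ lies in $V_0$, and it also solves the linear equation \eqref{lin}. Let $b_0>0$ be the minimum in \eqref{b} taken over the unit vectors of $V_0$. The computation \eqref{key} gives $\|u(t)\|\leq\|u(0)\|e^{(n+b_0)t}$ for $t\leq0$. Integrating over $(-\infty,s]$, we obtain
\[ \|y(s)-z-e^{ns}c\|\leq\frac{\|u(0)\|}{n+b_0}\,e^{(n+b_0)s}. \]
Now multiply by $\rho=e^{-ns}$ and let $s\to-\infty$.
\end{proof}

For example, a small hypersphere of $S^{n+1}$ has $c\neq0$. Its Euclidean flow consists of spheres centered at $c$, whereas the spheres $\sqrt{1-2nt}\,\Mmin$ are centered at the origin.

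\end{document}
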